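\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\card}{\operatorname{card}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of Pakovich's theorem on polynomials sharing preimages of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Pakovich's description of the polynomials $f_1,f_2$ and compact sets $K_1,K_2\subset\C$ with $f_1^{-1}(K_1)=f_2^{-1}(K_2)$. A common composite of $f_1$ and $f_2$ is obtained by averaging a monomial finitely many times over their fibres, without approximation theory. The theorems of Engstrom and Ritt, which the original proof quotes, are proved here in the form needed.
\end{abstract}

\section{Introduction}

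Let $f_1,f_2$ be non-constant complex polynomials and let $K_1,K_2\subset\C$ be compact sets, possibly finite. We are concerned with the equation
\begin{equation}\label{sets}
f_1^{-1}(K_1)=f_2^{-1}(K_2)=K.
\end{equation}

Several special cases came first. For $K_1=K_2$ and polynomials of equal degree, a case that includes a question of Yang, the equation was solved in \cite{P96,OPZ}. Dinh \cite{D02,D05} allowed arbitrary degrees when $K_1=K_2$ is infinite. Polynomials with a common Julia set, studied for example in \cite{BE,SS}, give further solutions.

There is an evident way to produce solutions. Take polynomials with
\begin{equation}\label{comp}
g_1\circ f_1=g_2\circ f_2
\end{equation}
and a compact set $K_3$, and put
\begin{equation}\label{pull}
K_1=g_1^{-1}(K_3),\qquad K_2=g_2^{-1}(K_3).
\end{equation}
Pakovich proved that there are no others unless $K$ is very small, and he listed the polynomials that occur. Throughout we write
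\[
d_i=\deg f_i,\qquad d=\gcd(d_1,d_2),\qquad N=\lcm(d_1,d_2).
\]
A linear function is a polynomial of degree one, and $T_k$ is the Chebyshev polynomial defined by $T_k(\cos\theta)=\cos k\theta$.

\begin{main}[{\cite[Theorem 1]{P08}}]\label{main}
Assume that \eqref{sets} holds, that $d_1\le d_2$ and that $\card K\ge N$. Put $m=d_1/d$ and $n=d_2/d$.

{\rm (a)} If $d_1\mid d_2$, then $f_2=g_1\circ f_1$ and $K_1=g_1^{-1}(K_2)$ for some polynomial $g_1$.

{\rm (b)} If $d_1\nmid d_2$, then \eqref{comp} and \eqref{pull} hold for some compact set $K_3$ and polynomials $g_1,g_2$ of degrees $n,m$. Moreover,
\[
f_1=\tilde f_1\circ W,\qquad f_2=\tilde f_2\circ W
\]
for polynomials $\tilde f_1,\tilde f_2,W$ with $\deg W=d$, and there are linear functions $\sigma_1,\sigma_2$ such that either
\begin{equation}\label{power}
\begin{aligned}
g_1&=z^cR(z)^m\circ\sigma_1^{-1},\qquad & \tilde f_1&=\sigma_1\circ z^m,\\
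g_2&=z^m\circ\sigma_2^{-1}, & \tilde f_2&=\sigma_2\circ z^cR(z^m),
\end{aligned}
\end{equation}
where $R$ is a polynomial and $c$ is the remainder of $n$ modulo $m$, or
\begin{equation}\label{cheb}
\begin{aligned}
g_1&=T_n\circ\sigma_1^{-1},\qquad & \tilde f_1&=\sigma_1\circ T_m,\\
g_2&=T_m\circ\sigma_2^{-1}, & \tilde f_2&=\sigma_2\circ T_n.
\end{aligned}
\end{equation}
\end{main}

The proof in \cite{P08} obtains \eqref{comp} from the existence and uniqueness of polynomials of least deviation from zero, together with the theorem of Kamo and Borodin \cite{KB} on their behaviour under polynomial preimages. It then quotes the theorems of Engstrom \cite{E} and Ritt \cite{R}. Finally it verifies \eqref{pull} by a separate computation for each of the forms \eqref{power} and \eqref{cheb}. The only later proof we know, \cite[Theorem 3.2]{P25}, covers part (a) for infinite sets and also uses polynomials of least deviation.

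Our proof starts from a formula. Let $E_i$ be the operator of averaging over the fibres of $f_i$. We show that the two sides of \eqref{comp} may be taken equal to
\[
H=(E_1E_2)^N z^N.
\]
The main tool is an observation about Lagrange interpolation, Lemma \ref{two}. It yields both \eqref{comp} and \eqref{pull}, with no appeal to the normal forms. The normal forms themselves amount to Ritt's second theorem, which we prove by counting zeros of derivatives. The only named results used without proof are Newton's identities and L\"uroth's theorem.

Some ingredients are borrowed. The operators $E_i$ and Lemma \ref{lead} come from \cite{OPZ,P08}, where a single averaging is used to compare norms. Finite sets that are unions of fibres of two polynomials appear in the criterion for a common composite of Beals, Wetherell and Zieve \cite{BWZ}, which has an extra condition on multiplicities. Bella\"iche \cite{B} studies finite invariant sets of a correspondence through its trace operator on functions filtered by pole order. The maximum principle we use is the usual one for averaging operators. In Section 3, Lemmas \ref{right} and \ref{ram} are classical, as is the recognition of powers and Chebyshev polynomials from their multiplicities; compare \cite{S} and the simplified account of Ritt's proof in the appendix of \cite{ZM}. The step there for which we know no reference is Lemma \ref{simple}, which reduces the analysis of multiplicities to adding two inequalities.

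Section 2 constructs $H$. Section 3 proves the theorems of Engstrom and Ritt, and a reader who accepts them, as \cite{P08} does, may skip it. Section 4 deduces Theorem \ref{main}.

\section{Averaging over fibres}

Call a subset of $\C$ \emph{saturated} if it is a union of fibres of $f_1$ and also a union of fibres of $f_2$. Intersections and differences of saturated sets are saturated. For a polynomial $Q$ put
\[
(E_iQ)(z)=\frac1{d_i}\sum_{f_i(y)=f_i(z)}Q(y),
\]
where the roots $y$ are counted with multiplicity.

\begin{lemma}\label{lead}
The function $E_iQ$ is a polynomial in $f_i$. It has the same leading term as $Q$ if $d_i\mid\deg Q$, and smaller degree otherwise.
\end{lemma}

\begin{proof}
By Newton's identities, the power sums of order less than $d_i$ of the roots of $f_i(y)-t$ do not depend on $t$. So $E_i$ sends polynomials of degree less than $d_i$ to constants, and it fixes constants. Write $Q=\sum_{j=0}^kQ_jf_i^j$ with $\deg Q_j<d_i$ and $Q_k\ne0$. Then $E_iQ=\sum_{j=0}^k(E_iQ_j)f_i^j$. Finally, $d_i\mid\deg Q$ exactly when $Q_k$ is constant.
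\end{proof}

The operator $E=E_1E_2$ therefore has the following two properties. The second is immediate from the definition.
\begin{itemize}
\item[(i)] $E$ preserves the leading term of $Q$ if $N\mid\deg Q$, and lowers the degree otherwise.
\item[(ii)] $(EQ)(z)$ is a mean, with positive weights, of the values of $Q$ on a finite set. This set contains the fibres of $f_1$ and $f_2$ through $z$, and lies in every saturated set containing $z$.
\end{itemize}

\begin{lemma}\label{two}
If $S_1,S_2$ are disjoint non-empty finite saturated sets, then $\card(S_1\cup S_2)>N$.
\end{lemma}

\begin{proof}
Let $Q$ be the unique polynomial of degree less than $\card(S_1\cup S_2)$ that equals $0$ on $S_1$ and $1$ on $S_2$. By (i) and (ii), $EQ$ has the same properties, so $EQ=Q$. Since $Q$ is not constant, (i) shows that $\deg Q$ is a positive multiple of $N$.
\end{proof}

\begin{theorem}\label{core}
Let $K$ be a compact saturated set with $\card K\ge N$. Then $H=E^Nz^N$ has degree $N$, is a polynomial in $f_1$ and a polynomial in $f_2$, and satisfies $H^{-1}(H(K))=K$.
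\end{theorem}

\begin{proof}
By (i), $H$ has degree $N$ and $Ez^N-z^N$ has degree less than $N$. By (i) again, $EH-H=E^N(Ez^N-z^N)$ is a constant $\gamma$. Thus $E^kH=H+k\gamma$ for all $k\ge1$. But $|E^kH|\le\max_K|H|$ on $K$ by (ii), so $\gamma=0$ and $EH=H$.

Choose $w_1,w_2\in H(K)$ with $|w_1-w_2|$ maximal, and put $S_j=K\cap H^{-1}(w_j)$. The set $H(K)$ lies in the closed disc of radius $|w_1-w_2|$ about $w_2$. A mean with positive weights of points of this disc equals the boundary point $w_1$ only if all the points equal $w_1$. Hence $EH=H$ and (ii) imply that $S_1$ is saturated. By symmetry, so is $S_2$.

The set $S_1\cup S_2$ has at least $N$ points. If $w_1\ne w_2$, this follows from Lemma \ref{two}. If $w_1=w_2$, the set is all of $K$. The polynomial $E_iH-H$ vanishes on this set, because $H$ is constant on each saturated set $S_j$, and it has degree less than $N$ by Lemma \ref{lead}. So $H=E_iH$, which is a polynomial in $f_i$.

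It follows that every fibre $S$ of $H$ is saturated. As $\card S\le N$, Lemma \ref{two} shows that one of the sets $S\cap K$ and $S\setminus K$ is empty. Thus $K$ is a union of fibres of $H$.
\end{proof}

\section{The equation $A\circ B=C\circ D$}

L\"uroth's theorem \cite[Theorem 2]{S} says that every field $L$ with $\C\subsetneq L\subset\C(z)$ equals $\C(W)$ for some rational function $W$. It gives the part of Engstrom's theorem that we need.

\begin{lemma}\label{right}
If \eqref{comp} holds and its two sides have degree $N$, then $f_i=\tilde f_i\circ W$ for polynomials $\tilde f_1,\tilde f_2,W$ with $\deg W=d$.
\end{lemma}

\begin{proof}
Write $\C(f_1,f_2)=\C(W)$ and $f_i=\tilde f_i\circ W$. After a M\"obius change of $W$ we have $W(\infty)=\infty$. Since $\infty$ is the only pole of $f_i$, both $W$ and $\tilde f_i$ are polynomials, and $\deg W$ divides $d$. On the other hand, $f_2$ is a root of $g_2(Y)-g_1(f_1)$. So $\deg\tilde f_1=[\C(f_1,f_2):\C(f_1)]\le\deg g_2=d_1/d$, that is, $\deg W\ge d$.
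\end{proof}

For the rest of the section, $A,B,C,D$ are polynomials such that
\begin{equation}\label{ABCD}
A\circ B=C\circ D,\qquad \deg A=\deg D=n,\qquad \deg B=\deg C=m,
\end{equation}
where $m,n\ge2$ are coprime. These conditions are symmetric under the exchange of $(A,B,n)$ and $(C,D,m)$. By a \emph{linear change} we mean replacing $(A,B,C,D)$ by
\[
(\nu\circ A\circ\sigma_1,\ \ \sigma_1^{-1}\circ B\circ\mu,\ \ \nu\circ C\circ\sigma_2,\ \ \sigma_2^{-1}\circ D\circ\mu)
\]
with linear functions $\nu,\mu,\sigma_1,\sigma_2$.

\begin{theorem}[Ritt]\label{ritt}
If $m<n$, a linear change takes $(A,B,C,D)$ to
\[
\bigl(z^cR(z)^m,\ z^m,\ z^m,\ z^cR(z^m)\bigr)\qquad\text{or}\qquad(T_n,\ T_m,\ T_m,\ T_n),
\]
where $R$ is a polynomial and $c$ is the remainder of $n$ modulo $m$.
\end{theorem}

For a non-constant polynomial $P$ put $r_P(t)=\deg P-\card P^{-1}(t)$. This is the number of zeros of $P'$ in $P^{-1}(t)$, counted with multiplicity, so
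\begin{equation}\label{total}
\sum_{t\in\C}r_P(t)=\deg P-1.
\end{equation}
Let $\mathcal A_t$ and $\mathcal C_t$ be the lists of multiplicities of the distinct roots of $A-t$ and $C-t$. We abbreviate $\gcd(a,b)$ to $(a,b)$. The next two lemmas do not assume $m<n$.

\begin{lemma}\label{ram}
Let $x$ be a root of $A-t$ of multiplicity $a$. Then
\[
r_B(x)\ge\sum_{b\in\mathcal C_t}\bigl(b-(a,b)\bigr).
\]
In particular, $r_B(x)\ge r_C(t)$ if $a=1$. Moreover, no root of $B-x$ has multiplicity greater than $\max\mathcal C_t$.
\end{lemma}

\begin{proof}
The degree $[\C(z):\C(B,D)]$ divides $m$ and $n$, so $z$ is a rational function of $B$ and $D$. Hence, for all but finitely many $\xi\in\C$, the polynomial $D$ takes $m$ distinct values at the roots of $B-\xi$. These values are roots of $C-A(\xi)$. Denoting the leading coefficient of $C$ by $\lambda$, we get
\[
C(Y)-A(\xi)=\lambda\prod_{B(z)=\xi}\bigl(Y-D(z)\bigr).
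\]
By continuity this holds for every $\xi$, with the roots $z$ counted with multiplicity.

Take $\xi=x$, and let $y$ be a root of $C-t$ of multiplicity $b$. The identity shows that the multiplicities $e$ of those roots $z$ of $B-x$ for which $D(z)=y$ add up to $b$. This proves the last assertion. At such a root, $A\circ B-t=C\circ D-t$ vanishes to order $ae$, and this order is a multiple of $b$. So $e\ge b/(a,b)$, and there are at most $(a,b)$ such roots. Summing over $y$ gives $\card B^{-1}(x)\le\sum_b(a,b)$, which is the required inequality.
\end{proof}

\begin{lemma}\label{simple}
Let $n$ be odd. If $A-t$ and $C-t$ each have at least two distinct roots, then $A-t$ has a simple root.
\end{lemma}

\begin{proof}
Let $p,q\ge2$ be the numbers of distinct roots of $A-t$ and $C-t$. Put
\[
\Delta=\sum\bigl(b-(a,b)\bigr),\qquad \Delta'=\sum\bigl(a-(a,b)\bigr),
\]
where both sums run over the $pq$ pairs of entries $a\in\mathcal A_t$, $b\in\mathcal C_t$. By \eqref{total},
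\[
\sum_{s\ne t}r_A(s)=p-1,\qquad \sum_{s\ne t}r_C(s)=q-1.
\]
A root of $A-s$ of multiplicity $a\ge2$ contributes $a-1\ge a/2$ to $r_A(s)$. So for $s\ne t$ the polynomial $A-s$ has at least $n-2(p-1)$ simple roots. Apply Lemma \ref{ram} to all these simple roots and to all roots of $A-t$. By \eqref{total} for $B$, and then by symmetry,
\[
m-1\ge\Delta+(q-1)(n-2p+2),\qquad n-1\ge\Delta'+(p-1)(m-2q+2).
\]
With $u=n-2p$ and $v=m-2q$, these inequalities read
\[
v+1\ge\Delta+(q-1)u,\qquad u+1\ge\Delta'+(p-1)v.
\]
Suppose that $A-t$ has no simple root. Since $n$ is odd, $u\ge1$, and the first inequality gives $v\ge0$. Adding the two inequalities and using $p,q\ge2$, we obtain
\begin{equation}\label{small}
\sum\bigl(a+b-2(a,b)\bigr)=\Delta+\Delta'\le2.
\end{equation}

Now $\mathcal A_t$ has an odd entry $k$, and $k\ge3$. As $m$ and $n$ are coprime, the entries of the two lists are not all equal to $k$. The complete bipartite graph on $p+q$ vertices stays connected when one edge is removed, so at least two of the $pq$ pairs consist of $k$ and a number $l\ne k$. Each of them contributes at least $2$ to \eqref{small}. Indeed, if $k\mid l$, the contribution is $l-k\ge3$. Otherwise $(k,l)\le k/3$, and the contribution is at least $k-(k,l)\ge2$. All terms of \eqref{small} are non-negative, so this is a contradiction.
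\end{proof}

\begin{proof}[Proof of Theorem \ref{ritt}]
\emph{Case 1: some fibre of $C$ is a single point.} After a linear change, $C=z^m$. If $x$ is a root of $A$ whose multiplicity $a$ is not divisible by $m$, then $r_B(x)\ge m-(a,m)\ge m/2$ by Lemma \ref{ram}. By \eqref{total} there is at most one such root. Since $(m,n)=1$, there is exactly one, and $a\equiv n\pmod m$. Then $r_B(x)\ge m-1$, so $B^{-1}(x)$ is a single point. A further linear change gives $x=0$, $B=z^m$ and $A=z^cR(z)^m$. Now $D^m=\bigl(z^cR(z^m)\bigr)^m$, so $D=z^cR(z^m)$ after multiplying $R$ by an $m$-th root of unity.

This argument did not use $m<n$. If some fibre of $A$ is a single point, it therefore shows by symmetry that $C=z^{c'}R(z)^n$ after a linear change. As $m<n$, the polynomial $R$ is constant, and we are again in Case 1.

\smallskip
\emph{Case 2: all fibres of $A$ and $C$ have at least two points.} We show that the Chebyshev form occurs. Both the hypothesis and this conclusion are symmetric, so we drop the condition $m<n$ and assume instead that $n$ is odd.

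For each critical value $t$ of $C$, choose by Lemma \ref{simple} a simple root $x_t$ of $A-t$. Then $r_B(x_t)\ge r_C(t)$, and the numbers $r_C(t)$ add up to $m-1$. By \eqref{total}, $B$ has no critical values other than the points $x_t$. Lemma \ref{ram} now shows that the multiplicity of every root $x\ne x_t$ of $A-t$ is divisible by every $b\in\mathcal C_t$, and so is at least $2$. Consequently $r_A(t)\ge(n-1)/2$, with equality only if all these roots are double.

Since $r_C(t)\le m-2$, the polynomial $C$ has at least two critical values. By \eqref{total} for $A$, it has exactly two, equality holds for both, and $A$ has no other critical values. Move the two values to $\pm1$ by a linear change. The entries of $\mathcal C_{\pm1}$ divide $2$, so by Lemma \ref{ram} all multiple roots of $B-x_{\pm1}$ are double.

Put $F=A\circ B$ and $M=mn$. A critical point of $F$ is either a double root of $B-x_{\pm1}$, or a simple root of $B-x$ where $x$ is a double root of $A\mp1$. In both cases it is a double root of $F^2-1$ and a simple root of $F'$. Hence $F^2-1$ is the product of $(F')^2$ and a quadratic polynomial, whose roots are the simple roots of $F^2-1$. Move these two roots to $\pm1$ by a linear change. Comparing leading coefficients and then differentiating, we get
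\[
(z^2-1)(F')^2=M^2(F^2-1),\qquad (z^2-1)F''+zF'=M^2F.
\]
The second equation is Chebyshev's. Its leading terms show that every non-zero polynomial solution has degree $M$, so every polynomial solution is a multiple of $T_M$. As $F(1)=\pm1$, we have $F=\pm T_M$, and a linear change removes the sign.

Thus $A\circ B=T_n\circ T_m$. The infinite compact set $F^{-1}([-1,1])$ is saturated for the pair $B,T_m$. By Theorem \ref{core}, some polynomial of degree $m$ is a polynomial in each of them. So $B=\sigma_1\circ T_m$ with $\sigma_1$ linear, whence $A=T_n\circ\sigma_1^{-1}$. In the same way $D=\sigma_2\circ T_n$ and $C=T_m\circ\sigma_2^{-1}$.
\end{proof}

\section{The equation $f_1^{-1}(K_1)=f_2^{-1}(K_2)=K$}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sets}, $K$ is saturated. Theorem \ref{core} gives $H=g_1\circ f_1=g_2\circ f_2$ with $\deg g_1=n$ and $\deg g_2=m$. The set $K_3=H(K)$ is compact, and
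\[
f_i^{-1}\bigl(g_i^{-1}(K_3)\bigr)=H^{-1}(K_3)=K=f_i^{-1}(K_i).
\]
Since $f_i$ is surjective, \eqref{pull} follows. For any linear $\nu$, both \eqref{comp} and \eqref{pull} remain true when $g_1,g_2,K_3$ are replaced by $\nu\circ g_1$, $\nu\circ g_2$, $\nu(K_3)$.

If $d_1\mid d_2$, then $g_2$ is linear, and the choice $\nu=g_2^{-1}$ proves (a).

If $d_1\nmid d_2$, then $1<m<n$. Lemma \ref{right} gives $f_i=\tilde f_i\circ W$ with $\deg W=d$, and the quadruple $(g_1,\tilde f_1,g_2,\tilde f_2)$ satisfies \eqref{ABCD}. Let $\nu,\mu,\sigma_1,\sigma_2$ define the linear change provided by Theorem \ref{ritt}. Replace $g_i$, $K_3$, $\tilde f_i$, $W$ by $\nu\circ g_i$, $\nu(K_3)$, $\tilde f_i\circ\mu$, $\mu^{-1}\circ W$. Then \eqref{power} or \eqref{cheb} holds, which proves (b).
\end{proof}

\end{document}
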